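# The Exact Redundancy of Source Coding with Feed-Forward

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast optimal block codes with feed-forward approach the rate distortion function. Without feed-forward, the best code of length $n$ for a memoryless source needs about $\frac12\log n$ nats beyond $nR(D)$. We show that with feed-forward the excess is $c\log n+O(\log\log n)$, where
$$c=\frac12\min_{0\le\theta\le V^{-1/2}}\Big[(1-\theta\sqrt A)^2+\theta^2K\Big]$$
and $V,A,K$ are three variances computed from the optimal test channel. The result holds under average distortion, for fixed-length and variable-length codes, wherever the optimal test channel is non-degenerate. It covers finite-alphabet memoryless and Markov sources, and hidden Markov sources with positive parameters. We have $c<\frac12$ unless $A=0$, and the excess is bounded when $K=0$ and $A>V$. For memoryless sources we also solve every feed-forward delay $1\le\ell\le n$: the excess is $c\log(n/\ell)+\frac12\log\ell+O(\log\log n)$.

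## I. Introduction

Shannon's rate distortion function $R(D)$ [1] is a limit over the block length. The price of a finite block length $n$ is called the redundancy. For finite memoryless sources under regularity conditions, Pilc [2] and Zhang, Yang and Wei [3] showed that the smallest number $N^*$ of codewords giving average distortion $D$ satisfies
$$\log N^*=nR(D)+\tfrac12\log n+o(\log n).\tag{1}$$
Sriramu and Wagner [4] and Fan [5] recently obtained exact coefficients for variable-length codes. Under average distortion the coefficient is again $\frac12$ at every non-degenerate point. The excess-distortion criterion has a different expansion [6], [7].

In source coding with feed-forward, introduced by Weissman and Merhav [8] and developed by Venkataramanan and Pradhan [9], the decoder sees $X^{t-\ell}$ before producing its $t$th letter $Y_t$. For stationary ergodic sources and $\ell=1$, Naiss and Permuter [10] proved that the rate distortion function is the limit of the computable quantities
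$$R_n(D)=\frac1n\min I(Y^n\to X^n).$$
Here $I(Y^n\to X^n)=\sum_tI(Y^t;X_t|X^{t-1})$, and the minimum is over test channels of distortion at most $D$. Single-letter evaluations for Markov models appear in [10]–[12].

The rate $R_n(D)$ is attained in [10] by codes much longer than $n$, so it does not say what a code of length $n$ can do. For memoryless sources, feed-forward leaves $R(D)$ unchanged [8], although it permits simple schemes [13]–[15]. Martinian and Wornell [13] asked about the effects of source memory and of the delay. To our knowledge, the counterpart of (1) with feed-forward has not been determined, even for a biased coin.

Our main contribution is this counterpart, with matching achievability and converse. The coefficient $\frac12$ is replaced by a number that depends on the source and on $D$. For a Bernoulli($P$) source with Hamming distortion and $0<D<P\le\frac12$, it is
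$$c=\frac12\left(1-\sqrt{\frac{\mathcal V(P)}{\mathcal V(D)}}\right)_+^2,\qquad \mathcal V(x)=x(1-x)\log^2\frac{1-x}{x}.\tag{2}$$
Thus feed-forward lowers the redundancy of every biased coin. When $\mathcal V(P)>\mathcal V(D)$, fixed-length codes come within a constant number of bits of $nR(D)$.

Informally, the term $\frac12\log n$ is the cost of making a sum of $n$ information densities land in a bounded window. A decoder with feed-forward observes the running sum and can steer it through its choice of letters. The steering must average out over the codebook, since the codebook must still cover the source. Our code does this with a discrete version of the dynamic Brownian bridges from insider trading models [16]–[18]. When no exact bridge exists, we find the least relative entropy needed to force one. The analysis uses Lindeberg's replacement method and rejection sampling, as in [19]. The converse multiplies the usual likelihood-ratio bound [20] by a martingale whose growth is bounded below along each typical path.

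Section II gives the model and the theorems. Section III proves achievability, and Section IV proves the converse and completes the theorems. Section V contains examples.

## II. Problem Statement and Main Results

The alphabets $\mathcal X,\mathcal Y$ are finite, and logarithms are natural. The distortion at time $t$ is a finite function of $Y_t$, $X_t$ and a fixed number of earlier source letters. Its average over the block is $\bar d$.

**Definition 1 (Code).** A code of length $n$ and delay $\ell$ maps $X^n$ to a message $M\in\{1,\dots,N\}$ and produces $Y_t$ as a function of $(M,X^{t-\ell})$. Each message thus selects a code tree. We write $N^*(n,D)$ and $H^*(n,D)$ for the infima of $N$ and $H(M)$ over codes with $\mathbb E\bar d\le D$.

The least mean length of a prefix code is within one bit of $H^*$.

**Definition 2 (Source).** The source is stationary, ergodic and of one of two kinds.

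- (a) *Markov of finite order.* The state $S_t$ consists of the $m_0$ letters before time $t$, where $m_0$ covers the memory of the source and of the distortion. Only states and transitions of positive probability are considered.
- (b) *Exponentially forgetting.* The probability of each letter given the infinite past is positive. It varies by $O(\vartheta^m)$, for some $\vartheta<1$, over pasts that share their last $m$ letters. Here $S_t=X^{t-1}$. The states are the infinite pasts and the finite pasts of length at least a large constant $m_0$.

Hidden Markov sources with positive transition and emission probabilities are of kind (b) [21]. We write $P(x|s)$ for the law of the next letter, $d(s,x,y)$ for the distortion, and $sx$ for the next state. We also put $\nabla u(s,x)=u(sx)-u(s)$.

Fix a slope $\lambda>0$. For each state, let $q_s$ minimize $-\sum_xP(x|s)\log G(s,x)$ over PMFs on $\mathcal Y$, where
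$$G(s,x)=\sum_yq_s(y)\exp(-\lambda d(s,x,y)).$$
Let $\mathcal Y_s$ be its support. Define the information density and the two test channels by
$$i=-\lambda d-\log G,\qquad W(y|s,x)=q_s(y)\exp(i),\qquad B(x|s,y)=P(x|s)\exp(i).$$
The Kuhn–Tucker conditions state that $\sum_xB(x|s,y)\le1$, with equality on $\mathcal Y_s$.

Let $E_s$ denote expectation under $\pi_s(x,y)=q_s(y)B(x|s,y)$. Let $\langle F\rangle$ be the mean of $E_sF$ under the stationary law of the state, which in case (b) is the law of the infinite past. Put
$$R=\langle i\rangle,\qquad D=\langle d\rangle .$$

**Definition 3 (Regular slope).** The slope $\lambda$ is regular if $R>0$ and the following hold at every state (in case (b), at every infinite past):

- the vectors $B(\cdot|s,y)$, $y\in\mathcal Y_s$, are linearly independent;
- $\sum_xB(x|s,y)<1$ for $y\notin\mathcal Y_s$.

In other words, $q_s$ is unique and the unused letters are strictly suboptimal. For a Markov source with Hamming distortion, this covers all but finitely many $D>0$ of positive rate (Section V). We assume throughout that $\lambda$ is regular.

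Call a bounded function *Hölder* if it varies by $O(\vartheta^m)$, for some $\vartheta<1$, over states that share their last $m$ letters. In case (a) every function is Hölder. Write $F_t=F(S_t,X_t,Y_t)$. The following standard facts are proved in Appendix A.

**Lemma 1.** The functions $q,i,W,B$ are Hölder. For every Hölder $F$ there is a Hölder $u$ with
$$E_s\big[F-\langle F\rangle+\nabla u\big]=0\quad\text{for all }s.\tag{3}$$
If $F(s,x)$ is Hölder and $\langle F^2\rangle=0$, then $F_t=O(\vartheta^t)$.

Let $u$ solve (3) for $F=i$, and define the centered information density
$$j=i-R+\nabla u .$$
The functions of $x$ split into two orthogonal subspaces of $L^2(P(\cdot|s))$,
$$\mathcal R_s=\{E_s[a(Y)|X]:a\text{ arbitrary}\},\qquad \mathcal N_s=\{\varphi:E_s[\varphi(X)|Y]=0\}.$$
By linear independence, $a\mapsto E_s[a|X]$ and $\varphi\mapsto E_s[\varphi|Y]$ are bijections between $\mathcal R_s$ and the functions on $\mathcal Y_s$. We decompose
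$$j=e+p+k,$$
where

- $p(s,\cdot)\in\mathcal R_s$ solves $E_s[p|Y]=E_s[j|Y]$;
- $k(s,\cdot)$ is the orthogonal projection of $j$ on $\mathcal N_s$;
- $e$ is the remainder.

Only $p$ has a conditional mean that responds to the decoder's choice of letter. All three parts are Hölder and have zero mean under each $\pi_s$. Directly from the definitions,
$$E_s[e|Y]=E_s[k|Y]=0,\qquad E_s[ek]=E_s[pk]=0,\qquad E_s[e|X]\in\mathcal R_s.\tag{4}$$
Define
$$V=\langle e^2\rangle,\quad A=\langle p^2\rangle,\quad K=\langle k^2\rangle,\qquad c=\frac12\min_{0\le\theta\le V^{-1/2}}\Big[(1-\theta\sqrt A)^2+\theta^2K\Big].\tag{5}$$

The function $j$ is not almost surely a function of $(s,x)$ alone. If it were, the vectors $B(\cdot|s,y)$, $y\in\mathcal Y_s$, would all equal $P(\cdot|s)$, and $R$ would vanish. In particular $V>0$. For a Markov source, computing $c$ takes one single-letter rate distortion problem per state, followed by linear algebra.

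**Theorem 1 (Redundancy with feed-forward).** For delay $\ell=1$ we have $R(D)=R$ and
$$\log N^*(n,D)=nR(D)+c\log n+O(\log\log n).$$
The same expansion holds for $H^*(n,D)$. The least distortion with at most $\exp(nR)$ messages is $D+(c\log n+O(\log\log n))/(\lambda n)$.

**Theorem 2 (Bounded redundancy).** We have $0\le c\le\frac12$. Moreover, $c=\frac12$ if and only if $A=0$, and $c=0$ if and only if $K=0$ and $A\ge V$. If $K=0$, $A>V$ and $\ell=1$, then
$$\log N^*(n,D)=nR(D)+O(1).$$

**Theorem 3 (Every delay).** For a memoryless source with a single-letter distortion, uniformly in $1\le\ell\le n$, both $\log N^*(n,D)$ and $H^*(n,D)$ equal
$$nR(D)+c\log\frac n\ell+\frac12\log\ell+O(\log\log n).$$

Taking $\ell=n$ recovers (1). For a memoryless source, $A=0$ means that the divergence of $B(\cdot|y)$ from $P$ is the same for all letters in use.

The theorems follow from the next two lemmas, which are proved in Sections III and IV. In both, either $\ell=1$ or we are in the one-state setting of Theorem 3. Put
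$$\Delta=c\log(n/\ell)+\tfrac12\log\ell .$$

**Lemma 2 (Achievability).** For $|b|\le\log^2n$, some code with at most $\exp(nR+b)$ messages satisfies
$$b+\lambda n(\mathbb E\bar d-D)\le\Delta+O(\log\log n).$$
If $K=0$, $A>V$ and $\ell=1$, the right side may be replaced by $O(1)$.

**Lemma 3 (Converse).** Every code satisfies
$$H(M)-nR+\lambda n(\mathbb E\bar d-D)\ge\max\{\Delta-O(\log\log n),\,-O(1)\}.$$

*Conventions.* The block length is large. Constants $C$ and $O(\cdot)$ depend only on the source, $d$ and $\lambda$.

We prove both lemmas for a source started in a known state $S_1$, uniformly in that state. This suffices. The decoder learns the state after $m_0$ letters, and these letters contribute $O(1)$ to $n\bar d$. For the converse, condition on them and use $H(M)\ge H(M|X^{m_0})$.

By (3), for a Hölder $F(s,x)$, every sum $\sum_{t\in I}(F_t-\langle F\rangle)$ over an interval is a martingale with bounded increments, up to $O(1)$. It therefore has mean $O(1)$ and obeys Azuma's inequality. Applying this to $\log G$ gives, for every code,
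$$\sum_{t\le n}i_t=nR+\sum_{t\le n}j_t+O(1),\qquad \lambda n(\mathbb E\bar d-D)=-\mathbb E\sum_{t\le n}j_t+O(1).\tag{6}$$

## III. Achievability Proof (Lemma 2)

The encoder always chooses the tree that maximizes $\sum_tj_t$. Define the *shortfall* of a codebook by
$$\mathsf F_b=\Big(b-\max_{\text{trees}}\sum_{t\le n}j_t\Big)_+ .$$
By (6), it suffices to bound $\mathbb E\mathsf F_b$ for a random codebook. A random tree is generated from a causal kernel by labelling its nodes successively from the root.

We combine a plain codebook, which serves as a fallback, with a steered codebook.

### A. The plain codebook

**Lemma 4.** Let $n/2\le n_1\le n$ and $g=\sum_{t\le n_1}E_{S_t}[j|X=X_t]$. There are a constant $C_0$ and an event $\mathcal E$, determined by $X^{n_1}$ and of probability $1-O(n^{-3})$, with the following property. On $\mathcal E$ we have $|g|\le n^{2/3}$. Moreover, if the $Y_t$ are drawn independently from $W(\cdot|S_t,X_t)$, then on $\mathcal E$, for all $|r|\le n^{3/4}$,
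$$\Pr\Big(\sum_{t\le n_1}j_t\in[r,r+C_0]\,\Big|\,X^{n_1}\Big)\ge n^{-1/2}\exp\Big(-C-C\frac{r^2+g^2}{n}\Big).\tag{7}$$

*Proof.* Let $\mathcal E$ be the event that $|g|\le n^{2/3}$ and that the conditional variance of the sum is at least $n/C$. Since $j$ is not a function of $(s,x)$, Azuma's inequality gives the probability bound.

On $\mathcal E$, tilt the independent bounded summands by $\exp(\theta j_t)$ so that their sum has mean $r$. A tilt with $|\theta|\le1$ changes variances by at most a constant factor. Hence a suitable $\theta$ exists, with $|\theta|\le C|r-g|/n$. By the Berry–Esseen theorem, the window has tilted probability at least $n^{-1/2}$ when $C_0$ is large.

The log moment generating function is at least $\theta g$ by Jensen's inequality. Undoing the tilt therefore multiplies the probability by at least $\exp(-|\theta|(|r-g|+C_0))$. ∎

**Lemma 5.** Let $|b|\le\sqrt n$. Draw $\lfloor\exp(nR+b)\rfloor$ independent trees with $Y_t\sim q_{S_t}$. Then
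$$\mathbb E\mathsf F_b\le\tfrac12\log n+\log\log n+C,\qquad \mathbb E\mathsf F_b^2\le C\log^2n .$$

*Proof.* Take $n_1=n$ and $r=b-\Xi_0$, where
$$\Xi_0=\tfrac12\log n+\log\log n+C_1(1+g^2/n).$$
On $\mathcal E$ we have $|r|\le2\sqrt n$. Use $q_s=W\exp(-i)$, (6) and (7). For large $C_1$, one tree has $\sum j_t\ge r$ with probability at least $4\log n\cdot\exp(-nR-b)$.

Hence $\mathsf F_b\le\Xi_0$ except with probability $O(n^{-3})$. Finally, $\mathsf F_b=O(n)$ always, and $\mathbb Eg^4=O(n^2)$. ∎

### B. A steered process that imitates the source

Given real parameters $\alpha,\beta,\delta$, define functions $a,a'$ of $(s,y)$ by
$$E_s[a|X]=\alpha p+(1-\beta)E_s[e|X],\qquad E_s[a'|X]=-E_s[e|X]/V .$$
They exist by (4). Put
$$h=a+\beta e+\delta k,\qquad f=a'+e/V,\qquad w=(\alpha-1)p+(\delta-1)k,$$
$$v=(2\beta-1)V+\alpha^2A+\delta^2K,\qquad c'=\frac{\beta^2V+\delta^2K}{2v}+\frac{\langle w^2\rangle}{2V}.\tag{8}$$
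The functions $a,a',h,f,w$ have zero mean under every $\pi_s$, and
$$E_s[h-j|X]=w,\qquad E_s[f|X]=0,\qquad\langle fj\rangle=1,\qquad\langle w^2-j^2+2hj\rangle=v.\tag{9}$$
The first two identities are immediate, and $\langle fj\rangle=\langle fe\rangle=1$. For the last, $\langle hj\rangle=\beta V+\langle(j+w)(p+k)\rangle$. Its left side is therefore $(2\beta-1)V+\langle(p+k+w)^2\rangle=v$.

**Lemma 6.** There are bounded $\alpha,\beta,\delta$ with $v\ge1/\log n$ and $c'\le c+O(1/\log n)$. If $K=0$ and $A>V$, the choice $\alpha=1$, $\beta=\delta=0$ gives $v=A-V$ and $c'=0$.

The proof is in Appendix B. Fix these parameters, and take $T$ above a large constant with
$$T\le n/\log^2n,\qquad v\ge T^{-1/20},\qquad\text{and}\quad T\ge\ell\log^{20}n\ \text{ if }\ell>1.\tag{10}$$
Let $u_1,u_2$ solve (3) for $fj$ and $w^2-j^2+2hj$, respectively. Define
$$\kappa_1=E_s[fj|X]-1+\nabla u_1,\qquad \kappa_2=\tfrac12\big(E_s[w^2-j^2+2hj\,|X]-v+\nabla u_2\big).\tag{11}$$
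Both have zero mean in every state. Let $n_1=\lceil n/2\rceil$, and for $n_1\le t\le n$ put
$$\tau_t=n-t+T,\qquad \eta_t=\sum_{n_1<t'\le t}\frac{w_{t'}}{\tau_{t'}},\qquad \varepsilon_t=\frac{\log\tau_t}{\sqrt{v\tau_t}}\le\tau_t^{-0.45},$$
$$\mu_t=\eta_t\big(\tau_t+u_1(S_{t+1})\big),\qquad\sigma_t^2=v\tau_t+u_2(S_{t+1}).$$
These quantities are determined by $X^t$. Let $\rho_t$ be the normal density with mean $\mu_t$ and variance $\sigma_t^2$. For a real variable $Z_t$, write $\xi_t=(Z_t-\mu_t)/\sigma_t^2$.

We now define an auxiliary law $Q$. Draw $X^{n_1}$ from the source and $Z_{n_1}$ from $\rho_{n_1}$. At each time $t=n_1,\dots,n-1$, stop if $\max(|\xi_t|,|\eta_t|)>\varepsilon_t$. Otherwise, with $s=S_{t+1}$, draw $(X_{t+1},Y_{t+1})$ from the PMF
$$\Pi_t=\pi_s\cdot\big[1+h\xi_t+f\eta_t+\kappa_1\xi_t\eta_t+\kappa_2(\xi_t^2-\sigma_t^{-2})\big],\tag{12}$$
and set $Z_{t+1}=Z_t-j_{t+1}$.

Let $Q_t$ be the law of $(X^t,Z_t)$, restricted to the event that time $t$ is reached. Let $P_t(x^t,z)=P(x^t)\rho_t(z)$. The next lemma says that $Z_t$ is driven to a small window while $X^t$ keeps almost exactly the law of the source.

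**Lemma 7.** $\|Q_t-P_t\|_1\le C\tau_t^{-1/3}$.

*Proof.* One step of the process is a contraction in $L^1$, and $Q_{n_1}=P_{n_1}$. Also $\sum_{t'<t}\varepsilon_{t'}^3\le C\tau_t^{-1/3}$. So it suffices to show that one step applied to $P_t$ gives $P_{t+1}$ up to $O(\varepsilon_t^3)$.

Drop the index $t$. By Azuma's inequality, $|\eta|>\varepsilon$ has probability at most $2\exp(-\log^2\tau/C)=O(\varepsilon^3)$. Fix a past with $|\eta|\le\varepsilon$. By the normal tail bound, using formula (12) also for $|\xi|>\varepsilon$ changes the result by $O(\varepsilon^3)$ in $L^1$.

We have $\xi\rho=-\rho'$ and $(\xi^2-\sigma^{-2})\rho=\rho''$. Hence the density of $(X_{t+1},Z_{t+1})$ at $(x,z)$ is $P(x|s)$ times
$$E_s\Big[\big((1+f\eta)\rho-(h+\kappa_1\eta)\rho'+\kappa_2\rho''\big)(z+j)\,\Big|\,X=x\Big].$$
The $r$th derivative of $\rho$ has $L^1$ norm $O(\sigma^{-r})=O(\varepsilon^r)$. Expand around $z$ and use $E_s[f|X]=0$. Up to $O(\varepsilon^3)$ in $L^1$, we obtain
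$$\rho+\Big(E_s[j-h|x]+\eta\big(E_s[fj|x]-\kappa_1\big)\Big)\rho'+\Big(E_s[\tfrac12j^2-hj\,|x]+\kappa_2\Big)\rho''.$$
By (9) and (11), this equals
$$\rho-\big(w+\eta(\nabla u_1-1)\big)\rho'+\tfrac12\big(w^2-v+\nabla u_2\big)\rho''.\tag{13}$$

On the other hand,
$$\mu_{t+1}-\mu_t=w+\eta(\nabla u_1-1)+O(1/\tau),\qquad \sigma_{t+1}^2-\sigma_t^2=-v+\nabla u_2 .$$
Since $\partial_\mu\rho=-\rho'$ and $\partial_{\sigma^2}\rho=\rho''/2$, expression (13) is also the expansion of $\rho_{t+1}$, with error $O(\varepsilon^3)$. ∎

The decoder can imitate the part of (12) that depends on $y$ alone. With $t'=t+1-\ell$, define its kernel for $Y_{t+1}$ by
$$\hat q_t(y)=q_s(y)\big[1+a(s,y)\xi_{t'}+a'(s,y)\eta_{t'}\big].\tag{14}$$
If $t'<n_1$ or $\max(|\xi_{t'}|,|\eta_{t'}|)>\varepsilon_{t'}$, put $\hat q_t=q_s$ instead. The rest of (12) has to be paid for in rate. Its cost is
$$\Lambda=\sum_t\log\frac{\Pi_t(X_{t+1},Y_{t+1})}{\hat q_t(Y_{t+1})B(X_{t+1}|S_{t+1},Y_{t+1})},$$
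where the sum is over the steps performed.

**Lemma 8.** $\mathbb E_Q\Lambda_+\le c'\log(n/T)+C$. If $K=0$, $A>V$ and $\ell=1$, then $\mathbb E_Q\Lambda^2\le C$.

*Proof.* Since $\mathbb E_Q\exp(-\Lambda)\le1$, it suffices for the first claim to bound $\mathbb E_Q\Lambda$. The conditional mean of a term is the divergence of $\Pi_t$ from $\hat q_tB$. The functions $e,k$ are orthogonal to all functions of $y$, so this divergence equals
$$\tfrac12E_s\big[((\beta e+\delta k)\xi_t+e\eta_t/V)^2\big]+\tfrac12E_s\big[(a(\xi_t-\xi_{t'})+a'(\eta_t-\eta_{t'}))^2\big]+O(\varepsilon_t^3).\tag{15}$$
Here $\xi_{t'}=\eta_{t'}=0$ for $t'<n_1$. The remainders sum to $O(1)$.

*Second term.* It vanishes for $\ell=1$. For $\ell>1$, (10) gives $\ell\varepsilon_t^2\le C$, so the first $\ell$ steps contribute $O(1)$. Freeze the process when it stops. The increments of $\xi_t$ and $\eta_t$ are $O(1/(v\tau_t))$. Their conditional means are $O(\varepsilon_t/(v\tau_t))$, because $j$ and $w$ have mean $O(\varepsilon_t)$ under $\Pi_t$. The remaining steps thus contribute at most
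$$C\sum_t\frac{\ell+\ell^2\varepsilon_t^2}{(v\tau_t)^2}\le\frac{C\ell}{v^2T}\le C .$$

*First term.* It is $O(\varepsilon_t^2)$ whenever the step is performed. By Lemma 7, replacing $Q_t$ by $P_t$ costs a total of $C\sum\varepsilon_t^2\tau_t^{-1/3}\le C$. The term is nonnegative, so we may then drop the stopping condition.

Under $P_t$, given $X^t$, the variable $\xi_t$ has mean zero and variance $(v\tau_t)^{-1}+O((v\tau_t)^{-2})$. Up to $O(1)$, we are left with
$$\sum_t\mathbb E\left[\frac{E_{S_{t+1}}[(\beta e+\delta k)^2]}{2v\tau_t}+\frac{\eta_t^2\,E_{S_{t+1}}[e^2]}{2V^2}\right]$$
under the source law. By (3) and summation by parts, the two functions of the state may be replaced by their stationary means at cost $O(1)$. For the second function we use $\mathbb E|\eta_t^2-\eta_{t-1}^2|=O(\tau_t^{-3/2})$. In the same way,
$$\mathbb E\eta_t^2=\sum_{t'\le t}\frac{\mathbb Ew_{t'}^2}{\tau_{t'}^2}\le\frac{\langle w^2\rangle}{\tau_t}+O(\tau_t^{-2}).\tag{16}$$
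The total is at most $c'\sum_t\tau_t^{-1}+C\le c'\log(n/T)+C$.

For the second claim, $\beta=\delta=0$ and $w=-k$, so $\eta_t$ is exponentially small by Lemma 1. Each term of $\Lambda$ is then $O(\varepsilon_t^2)$, with conditional mean $O(\varepsilon_t^4)$. Since $\sum\varepsilon_t^4\le C$, the claim follows. ∎

### C. The steered codebook

Let $\Omega=\sqrt T\log T\le\sqrt n$ and $|b|\le\sqrt n$.

- *Code design.* Draw $N=\lfloor\exp(nR+b)\rfloor$ independent trees. Each has its own offset $Z_0$, uniform on $[b-3\Omega,b+3\Omega]$, and keeps the running sum $Z_t=Z_0-\sum_{t'\le t}j_{t'}$. Its letter $Y_{t+1}$ is drawn from $q_{S_{t+1}}$ for $t<n_1$, and from (14) for $t\ge n_1$.
- *Encoder.* Send the index of the tree with the largest $\sum_tj_t$.
- *Decoder.* Follow that tree. By (14), $Y_t$ depends on the source only through $X^{t-\ell}$.

**Lemma 9.** There is an event $\mathcal A$, defined with auxiliary randomness, such that
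$$\Pr(\mathcal A^c)\le C(1+c'\log n)T^{-1/3},$$
$$\mathbb E[\mathsf F_b;\mathcal A]\le c'\log\frac nT+\frac12\log\frac Tv+2\log\log T+C .$$
If $K=0$, $A>V$ and $\ell=1$, then also $\mathbb E[\mathsf F_b^2;\mathcal A]\le C\log^2T$.

*Proof.* Under $Q$, with $g$ as in Lemma 4 and $C_1$ large, put
$$\Xi=\Lambda_++\log\frac{\Omega\log T}{\sqrt v}+C_1\Big(1+\frac{Z_{n_1}^2+g^2}{n}\Big).$$
By Lemma 8, $\Xi$ satisfies the moment bounds claimed for $\mathsf F_b$.

Restrict $Q$ to the event that time $n$ is reached, $\mathcal E$ holds, and
$$|Z_n|\le\Omega,\qquad\Xi\le\Omega,\qquad|Z_{n_1}|\le n^{2/3}.$$
Under $P_n$, the variable $Z_n$ is sub-Gaussian with variance parameter $O(T)$. Use this fact, Lemma 7 and Markov's inequality. They show that the $X^n$-marginal of the restricted law is within $\epsilon=C(1+c'\log n)T^{-1/3}$ of the source law in $L^1$.

Next we supply the missing letters $Y^{n_1}$. Draw them from $W$, conditioned on the window in (7) with
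$$r=b-\Xi-Z_{n_1}+Z_n .$$
This is allowed because $|r|\le3\sqrt n+|Z_{n_1}|$. Set $Z_0=Z_{n_1}+\sum_{t\le n_1}j_t$. Then
$$\sum_{t\le n}j_t=Z_0-Z_n\in[b-\Xi,\ b-\Xi+C_0],\qquad|Z_0-b|\le3\Omega.\tag{17}$$
Call the resulting sub-probability law of $(X^n,Z_0,Y^n)$ by the name $\tilde Q$.

Let $\nu$ be the law of the same triple when one random tree is run on the true source. For fixed $(x^n,y^n)$, the map $z_{n_1}\mapsto z_0$ is a translation. Writing $P_{\rm win}$ for the probability in (7), we get
$$\begin{aligned}\frac{d\tilde Q}{d\nu}&=\frac{6\Omega\,\rho_{n_1}(Z_{n_1})}{P_{\rm win}}\exp\Big(\sum_{t\le n}i_t+\Lambda\Big)\\&\overset{(a)}\le\frac{C\Omega}{\sqrt v}\exp\Big(nR+b-\Xi+\Lambda+C\frac{Z_{n_1}^2+g^2}n\Big)\overset{(b)}\le\frac N{\log T}.\end{aligned}$$
Here (a) uses $\rho_{n_1}\le C(vn)^{-1/2}$, (6), (7) and (17), and (b) holds by the choice of $C_1$. In (a), the factor $n^{-1/2}$ from $\rho_{n_1}$ cancels the one from the window. This removes the term $\frac12\log n$.

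Finally, we apply rejection sampling. Given $x^n$, let $m(x^n)=\tilde Q(x^n)/P(x^n)$. Mark each tree independently with probability $\frac{\log T}N\frac{d\tilde Q}{d\nu}$. A marked tree exists with probability at least $1-T^{-m(x^n)}$. The first marked tree has conditional law $\tilde Q(\cdot|x^n)$.

Thin this event at random to obtain an event $\mathcal A$ of conditional probability $(1-1/T)\min\{m(x^n),1\}$. This is possible because $m\mapsto1-T^{-m}$ is concave and increasing. Then $\Pr(\mathcal A^c)\le\epsilon+1/T$. On $\mathcal A$, the law of the source and the selected tree is dominated by $\tilde Q$. By (17), the selected tree has shortfall at most $\Xi$. ∎

### D. Proof of Lemma 2

Let $T=\ell\log^{20}n$. If $T>n/\log^2n$, then $\Delta=\frac12\log n-O(\log\log n)$, and Lemma 5 suffices.

Otherwise (10) holds. Take the union of a plain and a steered codebook, each with parameter $b-1$. Use the steered one on $\mathcal A$ and the plain one on $\mathcal A^c$. Since $\Pr(\mathcal A^c)\le\log^{-2}n$, Lemma 5 and the Cauchy–Schwarz inequality bound the contribution of $\mathcal A^c$ by $O(1)$. Lemmas 6 and 9 give $\mathbb E\mathsf F_b\le\Delta+O(\log\log n)$.

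Now let $K=0$, $A>V$ and $\ell=1$. For each integer $r$ from a large constant $r_0$ to $\frac12\log_2n$, take a steered codebook with $T=2^r$ and parameter $b-r$. Let $\mathcal A_r$ be its event. Add a plain codebook with parameter $b-1$. The union has at most $\exp(nR+b)$ trees.

Use the least $r$ for which $\mathcal A_r$ occurs, or the plain codebook if there is none. Level $r>r_0$ is used only on $\mathcal A_{r-1}^c$, which has probability $O(2^{-r/3})$. By the Cauchy–Schwarz inequality,
$$\mathbb E\mathsf F_b\le C+C\sum_rr\,2^{-r/6}+Cn^{-1/12}\log n=O(1).\qquad∎$$

## IV. Converse (Lemma 3) and Proof of Theorems 1–3

Fix a code. For each message $m$ of positive probability, run tree $m$ on the source and define
$$Z_t=-\log\Pr(M=m)-nR-\sum_{t'\le t}j_{t'},\qquad B_m(x^n)=\prod_tB(x_t|s_t,y_t).$$
Each $B_m$ is a sub-probability, because the tree is causal. Under $\mathbb E$ and $\Pr$, all quantities are evaluated at $m=M$.

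By (6), the left side of Lemma 3 is $\mathbb EZ_n+O(1)$. Also by (6), for any functions $\Phi_m\ge0$,
$$\mathbb E\big[\exp(-Z_n)\,\Phi_M\big]\le C\max_m\sum_{x^n}B_m(x^n)\Phi_m(x^n).\tag{18}$$
Taking $\Phi=1$ shows that the negative part of $Z_n$ has bounded mean. This proves the bound $-O(1)$. For the main bound we construct a $\Phi$ that is large on most paths. We may assume $\mathbb EZ_n\le\log n$.

### A. Typical paths

Put $L=\log^3n$.

**Lemma 10.** Fix finitely many Hölder functions $F$. There is an event $\mathcal G$ with $\Pr(\mathcal G^c)=O(\log^{-2}n)$ on which:

1. $|Z_n|\le L$;
2. $Y_t\notin\mathcal Y_{S_t}$ for at most $CL$ times $t$;
3. $\big|\sum_{t\in I}(F_t-\langle F\rangle)\big|\le CL\sqrt{|I|}$ for each $F$ and every interval $I$.

*Proof.* Property 1 follows from Markov's inequality, since $\mathbb E|Z_n|\le\log n+C$.

For $y\in\mathcal Y_s$, write $F=F'+F''$, where $F''(s,\cdot)\in\mathcal R_s$ and $E_s[F'|Y]=0$. Set $F'=0$ for the other letters. The function $F''$ involves the source alone and has mean $\langle F\rangle$. By Azuma's inequality, it satisfies property 3 except with probability $O(n^2\exp(-L^2/C))$.

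Normalize each factor of $B_m$ to obtain a probability law that dominates $B_m$. Under this law the $F'_t$ are bounded martingale differences. So the paths on which $F'$ violates property 3 have $B_m$-mass at most $\exp(-2L)$.

Each letter outside $\mathcal Y_s$ has a normalizing constant bounded away from one. So the paths violating property 2 also have $B_m$-mass at most $\exp(-2L)$ when $C$ is large.

Apply (18) to the indicators of these two sets. Their intersections with $\{Z_n\le L\}$ have probability $O(\exp(-L))$. The exceptional times change each sum in property 3 by $O(L)$. ∎

### B. A martingale that grows on typical paths

**Lemma 11.** There are $\gamma,\omega\ge0$ with $\gamma+\omega=1/V$, a real $\zeta$, and a linear combination $w$ of $p$ and $k$, such that the functions
$$\hat e=e+\zeta k,\qquad\varphi=j-\hat e=p+(1-\zeta)k$$
satisfy
$$\gamma\langle\hat e^2\rangle\le1,\qquad\omega w_t=\gamma\varphi_t+O(\vartheta^t),\qquad\frac\gamma2\langle\hat e^2-\varphi^2\rangle-\frac\omega2\langle w^2\rangle=c.\tag{19}$$

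The proof is in Appendix B. In this section put
$$T=\ell L^{18},\qquad\tau_t=n-t+T,\qquad n'=n-\ell,\qquad z_t=\frac{Z_t}{\tau_t},\qquad\eta_t=\sum_{t'\le t}\frac{w_{t'}}{\tau_{t'}}.$$
At step $t$, abbreviate $z=z_{t-1}$ and $\eta=\eta_{t-1}$. Define
$$\theta_t(x)=\gamma(z-\eta)\,\hat e(S_t,x,Y_t)+\frac\eta V\,e(S_t,x,Y_t),\qquad \Phi=\prod_{t\le n'}\frac{\exp\theta_t(X_t)}{\sum_xB(x|S_t,Y_t)\exp\theta_t(x)}.$$
The factors with $Y_t\notin\mathcal Y_{S_t}$ are replaced by one. Then $\Phi$ has $B_m$-integral at most one for every $m$.

We apply Lemma 10 to $j$, $w$, $j^2/2-j\varphi$, and the conditional means of $\hat e^2,\hat ee,e^2$ given $(s,y)$. In the memoryless case we also include the indicators of the letters $y$.

On $\mathcal G$, properties 1 and 3 give $|Z_t|\le CL\sqrt{n-t+1}$. Property 3 and summation by parts bound $\eta_t$. Thus
$$|z_t|+|\eta_t|\le CL\tau_t^{-1/2},\qquad|z_t-z_{t-1}|+|\eta_t-\eta_{t-1}|\le C/\tau_t.\tag{20}$$
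The exceptional times in property 2 change each sum below by $O(L^2/\sqrt T)=O(1)$.

We need an averaging estimate. Let $\chi_t$ be $1/\tau_t$ or a fixed quadratic form in $(z,\eta)$. Then on $\mathcal G$, for each $F$ in our list,
$$\sum_{t\le n'}\chi_t\,(F_t-\langle F\rangle)=O(1).\tag{21}$$
Indeed, (20) gives $|\chi_t|\le CL^2/\tau_t$ and $|\chi_t-\chi_{t-1}|\le CL\tau_t^{-3/2}$. Cut time into blocks of length about $\tau^{1/3}$ and freeze $\chi$ on each block. By property 3, a block contributes $O(L^3\tau^{-5/6})$, including the error from freezing. Summing over the blocks gives $O(L^3T^{-1/6})=O(1)$.

*The denominators of $\Phi$.* By (4), $\theta_t$ has mean zero under $B(\cdot|S_t,Y_t)$. The logarithm of the $t$th denominator is therefore half its second moment, up to $O(L^3\tau_t^{-3/2})$. Up to $O(1)$, these logarithms sum to
$$\frac12\sum_t\Big[\gamma^2\langle\hat e^2\rangle(z-\eta)^2+2\gamma(z-\eta)\eta+\frac{\eta^2}V\Big]\le\frac12\sum_t\big[\gamma z^2+\omega\eta^2\big].\tag{22}$$
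The left side follows from (21) and $\langle\hat ee\rangle=V$. The inequality uses $\gamma\langle\hat e^2\rangle\le1$.

*The numerators of $\Phi$.* Put $\psi=\gamma\varphi-(p+k)/V$. This is a function of $(s,x)$ with zero mean in every state. Substituting $\hat e=j-\varphi$ and $e=j-p-k$ gives
$$\theta_t(X_t)=(\gamma z+\omega\eta)j_t-\gamma z\varphi_t+\eta\psi_t .$$
Consider the potential
$$U_t=\frac{\gamma Z_t^2}{2\tau_t}+\omega Z_t\eta_t .$$
Use $Z_t=Z_{t-1}-j_t$, $\tau_t=\tau_{t-1}-1$, (19) and (20). Up to errors whose sum over $t$ is $O(1)$,
$$U_t-U_{t-1}=\frac\gamma2z^2-(\gamma z+\omega\eta)j_t+\gamma z\varphi_t+\frac\gamma{\tau_t}\Big(\frac{j_t^2}2-j_t\varphi_t\Big).$$
The terms linear in $j_t$ and $\varphi_t$ cancel against those of $\theta_t(X_t)$. Since $j^2/2-j\varphi=(\hat e^2-\varphi^2)/2$, (21) yields
$$\sum_{t\le n'}\theta_t(X_t)=U_0-U_{n'}+\sum_{t\le n'}\Big[\frac\gamma2z^2+\frac{\gamma\langle\hat e^2-\varphi^2\rangle}{2\tau_t}+\eta\psi_t\Big]+O(1).\tag{23}$$
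We have $U_0\ge0$. Also $U_{n'}=O(1)$, because $|Z_{n'}|\le CL\sqrt\ell$. Subtracting (22) from (23), we obtain on $\mathcal G$
$$\log\Phi\ge\sum_{t\le n'}\Big[\frac{\gamma\langle\hat e^2-\varphi^2\rangle}{2\tau_t}-\frac\omega2\eta_{t-1}^2+\eta_{t-1}\psi_t\Big]-O(1).\tag{24}$$

The right side of (24) no longer depends on the code. The sum $\sum\eta_{t-1}\psi_t$ is a martingale under the source law, with variance $O(\log n)$. Its expectation on $\mathcal G$ is therefore $O(1)$. The terms $\eta_{t-1}^2$ are bounded in mean as in (16). With (19) and $\Pr(\mathcal G^c)=O(\log^{-2}n)$, we get
$$\mathbb E[\log\Phi;\mathcal G]\ge c\sum_{t\le n'}\frac1{\tau_t}-O(1)\ge c\log\frac n\ell-O(\log\log n).\tag{25}$$

### C. The last $\ell$ letters

If $\ell<L^3$, put $\Phi'=1$. Otherwise the source is memoryless. Choose $y_0$ with $q(y_0)>0$ and $B(\cdot|y_0)\ne P$, which exists because $R>0$. Put
$$\Phi'=\frac{\sqrt\ell}{C_2L}\,\mathbf 1\Big\{|Z_n|\le L,\ \ \#\{t>n':Y_t=y_0\}\ge\tfrac12q(y_0)\ell\Big\}.$$
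Given $m$ and $X^{n'}$, the last $\ell$ reproduction letters are fixed. Under the normalized $B_m$, the last $\ell$ source letters are then independent. The terms $j_t$ with $Y_t=y_0$ have a fixed positive variance. By the Berry–Esseen theorem, the conditional mean of $\Phi'$ is at most one for large $C_2$. Hence $\Phi\Phi'$ has $B_m$-integral at most one.

By property 3, the indicator equals one on $\mathcal G$. So in both cases $\log\Phi'\ge\frac12\log\ell-O(\log\log n)$ on $\mathcal G$.

*Proof of Lemma 3.* The inequality $\log x\le x$ gives
$$Z_n\ge\log(\Phi\Phi')-\Phi\Phi'\exp(-Z_n).$$
Take expectations on $\mathcal G$ and use (18) and (25). This gives $\mathbb E[Z_n;\mathcal G]\ge\Delta-O(\log\log n)$. The negative part of $Z_n$ has bounded mean, so $\mathbb E[Z_n;\mathcal G^c]\ge-C$. ∎

### D. Proof of Theorems 1–3

Lemma 3 bounds $H^*(n,D)$ from below, and $H^*\le\log N^*$. In Lemma 2 take $b=\Delta+C\log\log n$, or $b=C$ in the bounded case. For large $C$ the resulting code has $\mathbb E\bar d\le D$, which gives the matching upper bounds.

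Taking $b=0$ gives the statement about the least distortion. Dividing both lemmas by $n$ gives $R(D)=R$. The claims about $c$ in Theorem 2 are read off from (5). ∎

**Corollary 1.** For $\ell=1$, the bound $R_n(D)$ of [10] satisfies
$$\log N^*(n,D)-nR_n(D)=c\log n+O(\log\log n).$$

*Proof.* We show that $nR_n(D)=nR+O(1)$. Since $B$ is a sub-probability, every test channel satisfies $I(Y^n\to X^n)\ge\mathbb E\sum_ti_t-O(1)$. By (6), this is at least $nR-O(1)$ at distortion $D$.

Conversely, the channel $\prod_tW(y_t|s_t,x_t)$ has directed information $nR+O(1)$ and total distortion $nD+O(1)$. We have $D>\langle\min_yd\rangle$, since otherwise $j$ would be a function of $(s,x)$. Using a letter of least distortion at a bounded number of consecutive positions therefore removes the excess distortion, at cost $O(1)$. ∎

## V. Numerical Examples

### A. Hamming distortion

Let $\mathcal Y=\mathcal X$ with Hamming distortion. Define the level $\varpi_s$ by
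$$\sum_y\big(P(y|s)/\varpi_s-1\big)_+=\exp(\lambda)-1 .$$
Substitution shows that $q_s(y)\propto(P(y|s)-\varpi_s)_+$ satisfies the Kuhn–Tucker conditions. The inequality is strict exactly when $P(y|s)<\varpi_s$. Linear independence holds because the matrix $\exp(-\lambda d(x,y))$ is positive definite.

So a slope of positive rate is regular unless $\varpi_s=P(y|s)$ for some $s,y$. The level decreases strictly with $\lambda$, and $D$ varies continuously. For a Markov source, only finitely many values of $D>0$ are thus excluded.

Suppose now that $0<D<(|\mathcal X|-1)\inf_{s,x}P(x|s)$, for a source of either kind. Then $B$ is the symmetric channel with error probability $D$. We get $k=0$, $e=\log B-\langle\log B\rangle$, and $p=-\log P(x|s)+\nabla u$ up to a constant. Hence
$$c=\frac12\Big(1-\sqrt{A/V}\Big)_+^2,$$
$$A=\lim_{n\to\infty}\frac1n\operatorname{Var}\log P(X^n),\qquad V=D(1-D)\log^2\frac{(|\mathcal X|-1)(1-D)}D .$$
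The coefficient compares the varentropy of the source with that of the test-channel noise. Since $V\to0$ as $D\to0$, every such source with positive varentropy has bounded redundancy at all small distortions.

### B. A memoryless source

For a Bernoulli source, the last formula is (2). A fair coin has $c=\frac12$. For $P=0.3$ and $D=0.1$ we get $c\approx0.084$. The function $\mathcal V$ increases on $(0,0.083]$. So for $P\le0.083$, the redundancy is bounded at every $0<D<P$.

### C. A Markov source

Take the binary chain of [10], with transition probabilities $0.3$ and $0.2$, and let $D<0.2$. Its varentropy is $A\approx0.281$.

| $D$ | $V$ | $\log N^*-nR(D)$, leading term |
|---|---|---|
| 0.01 | 0.209 | $O(1)$ |
| 0.05 | 0.412 | $0.015\log n$ |
| 0.10 | 0.435 | $0.019\log n$ |
| 0.15 | 0.384 | $0.010\log n$ |

### D. The stock market example

In the example of [10], [11], the same chain models a price, and the decoder must announce each drop. A drop has probability $0.2$ in the high state, whose stationary probability is $0.6$. In the low state only one reproduction letter is used, so no steering is possible there and $K>0$.

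For $0<D<0.12$, put $r=H_b(0.2)-H_b(D/0.6)$, where $H_b$ is the binary entropy. The solution of (3) has $u(\text{high})-u(\text{low})=2r$. Therefore
$$V=0.6\,\mathcal V(D/0.6),\qquad A=0.096\,(\log4-2r)^2,\qquad K=0.336\,r^2 .$$
At $D=0.06$ this gives $c\approx0.089$.

## VI. Conclusions

We found the logarithmic term of the optimal rate of source coding with feed-forward, at all regular slopes. It is given in closed form by three variances, and it can vanish. For memoryless sources, the formula for general delay joins this result to the classical coefficient $\frac12$.

We have not treated non-regular slopes, delays greater than one for sources with memory, or the excess-distortion criterion. Our codes are random, and we make no claim about their encoding complexity.

## Appendix A: Proof of Lemma 1

In case (a), equation (3) is the Poisson equation of a finite irreducible chain. Every state has positive probability, so the other claims are immediate.

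Consider case (b). At an infinite past $s$, the vector $q_s$ solves the equations $\sum_xB(x|s,y)=1$, $y\in\mathcal Y_s$. Their Jacobian in $q$ has entries
$$-\sum_x\frac{B(x|s,y)B(x|s,y')}{P(x|s)},$$
and it is nonsingular by regularity. The implicit function theorem gives a solution that depends smoothly on $P(\cdot|s)$. Multiplying the equations by $q(y)$ and adding shows that this solution sums to one.

Positivity, linear independence and the strict inequalities persist nearby. So the solution remains the unique minimizer, and $\mathcal Y_s$ is locally constant. By compactness, these statements hold uniformly over infinite pasts, and hence over all sufficiently long finite pasts. Thus $q,i,W,B$ are Hölder. So are the projections and inverse maps used in the paper.

For (3), let $F^{(r)}(s)$ be the mean of $E_{S_{r+1}}F-\langle F\rangle$ given $S_1=s$. The Ruelle–Perron–Frobenius theorem [22, Theorem 2.2] implies that, for a positive Hölder transition function, $F^{(r)}$ tends to zero exponentially fast, uniformly over infinite pasts. The law of the future given a finite past is an average over its infinite extensions. So the same bound holds for finite pasts. Then $u=\sum_{r\ge0}F^{(r)}$ solves (3).

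If two states share their last $m$ letters, the probabilities they give to any future word differ by a factor $1+O(\vartheta^m)$. Hence $F^{(r)}$ differs between them by $O(\min(\vartheta^m,\vartheta^r))$, for some $\vartheta<1$. Summing over $r$ shows that $u$ is Hölder.

Finally, the stationary law has full support. So $\langle F^2\rangle=0$ forces $F=0$ on infinite pasts, and therefore $F_t=O(\vartheta^t)$. ∎

## Appendix B: Proof of Lemmas 6 and 11

Put $J=A+K$. For $J>0$, the minimum in (5) is attained at $\theta=\min(V^{-1/2},\sqrt A/J)$. Whenever $c=0$, Lemma 11 holds with $\gamma=0$, $\zeta=0$ and $w=0$. There are three cases.

**Case 1: $J=0$.** Here $c=\frac12$. For Lemma 6 take $\beta=1$ and $\alpha=\delta=0$, which gives $v=V$ and $c'=\frac12$. For Lemma 11 take $\gamma=1/V$, $\zeta=0$ and $w=0$. Then $\varphi_t=O(\vartheta^t)$ by Lemma 1.

**Case 2: $0<J\le\sqrt{AV}$.** Here
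$$c=\frac{(\sqrt V-\sqrt A)^2+K}{2V}.$$
For Lemma 6 take $\beta=\delta=0$ and $\alpha=\sqrt{(V+1/\log n)/A}$. Then $v=1/\log n$ and
$$c'=\frac{(\sqrt{V+v}-\sqrt A)^2+K}{2V}=c+O(v).$$

For Lemma 11 we may assume $c>0$, so that $\alpha_0=\sqrt{V/A}>1$. Take
$$\gamma=\frac{\alpha_0-1}{\alpha_0V},\qquad\omega=\frac1{\alpha_0V},\qquad\zeta=\frac{\alpha_0}{\alpha_0-1},\qquad w=(\alpha_0-1)p-k .$$
Then $\omega w=\gamma\varphi$. The condition $\gamma(V+\zeta^2K)\le1$ is equivalent to $K\le\sqrt{AV}-A$, which holds. The last expression in (19) is
$$\frac\gamma2\big(V-A+(2\zeta-1)K\big)-\frac\omega2\big((\alpha_0-1)^2A+K\big)=\frac12\Big(1-\frac1{\alpha_0}\Big)^2+\frac K{2V}=c .$$

**Case 3: $J>\sqrt{AV}$.** Here
$$c=\frac K{2J}.$$
If $K=0$, then $A>V$, and the choice stated in Lemma 6 applies. If $K>0$, take
$$\alpha=1+\frac{KV}{J^2},\qquad\delta=1-\frac{AV}{J^2}>0,\qquad\beta=\frac{\delta K}J .$$
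Substitution in (8) gives
$$v=\alpha\delta J>0,\qquad\beta^2V+\delta^2K=\alpha\delta^2K,\qquad\langle w^2\rangle=AKV^2/J^3 .$$
Hence
$$c'=\frac{\delta K}{2J}+\frac{AKV}{2J^3}=\frac K{2J}.$$

For Lemma 11 take $\zeta=J/K$, $\gamma=1/(V+\zeta^2K)$ and $w=\gamma\varphi/\omega$. Then
$$\gamma\langle\hat e^2\rangle=1,\qquad\langle\varphi^2\rangle=A\zeta,\qquad\gamma+\gamma^2/\omega=1/(\zeta^2K).$$
The last expression in (19) is $\frac12-A/(2\zeta K)=K/(2J)$. ∎
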